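# Semi-classical spectral asymptotics of Toeplitz operators on weakly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiao and Marinescu described the kernel of $\chi(k^{-1}T_R)$ for a first-order Toeplitz operator $T_R$ on a strictly pseudoconvex domain. We extend their decay statements to all pseudoconvex domains of finite type and show that the kernel is locally determined. We obtain a complete asymptotic expansion, in fractional powers of $k$, at every h-extendible boundary point in every dimension. As consequences we get a complete Fefferman-type expansion of the Bergman kernel at such points and a Weyl law on weakly pseudoconvex domains.

## 1. Introduction

### 1.1. Setting and known results

Let $M'$ be a Hermitian manifold of dimension $n\ge2$ with volume form $dv$. Let $M=\{\rho<0\}\Subset M'$ have smooth boundary $X$, with $|d\rho|=1$ on $X$. Write $A^2(M)$, $B$ and $K$ for the Bergman space, projection and kernel, and put $A^\infty(M)=A^2(M)\cap C^\infty(\overline M)$. The Levi determinant $\det\mathcal L$ is normalized to be $1$ on the Euclidean unit sphere.

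Let $\mathcal T$ be a real vector field, tangent to $X$, with $\alpha:=-2i\,\partial\rho(\mathcal T)>0$ on $X$. Let $R$ be a formally self-adjoint first-order differential operator equal to $\frac12\big(-i\mathcal T+(-i\mathcal T)^*\big)$ near $X$, and put $T_R=BRB$. Fix a real $\chi\in C_c^\infty((0,\infty))$ and set $\chi_k=\chi(\cdot/k)$ for $k\geq1$.

For **strictly pseudoconvex** $M$, Hsiao and Marinescu [HM, Theorem 1.1] proved that $\chi_k(T_R)(z,w)=O(k^{-\infty})$ away from the boundary diagonal. Near that diagonal they proved
$$
\chi_k(T_R)(z,w)=\int_0^\infty e^{ikt\Psi(z,w)}\,b(z,w,t,k)\,dt+O(k^{-\infty}).\tag{1.1}
$$
Here $\Psi$ is a complex phase, $b\sim\sum_j b_jk^{n+1-j}$ has compact support in $t$, and $b_0(x,x,t)=\pi^{-n}\det\mathcal L_x\,\chi(t\alpha(x))\,t^n$ for $x\in X$.

Their proof rests on the CR result of [HHMS]. In the CR setting, Chang, Herrmann and Hsiao [CHH] computed the second coefficient, and Shen [Sh] treated non-degenerate Levi forms of any signature. All these results require a non-degenerate Levi form, as does the Weyl law of Boutet de Monvel and Guillemin [BG].

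At weakly pseudoconvex points, the results I know concern Bergman and Szegő kernels.

- Boas, Straube and Yu [BSY] found the leading term of $K$ at h-extendible points.
- Kamimoto [Ka] obtained expansions for certain domains with torus symmetry.
- Hsiao and Savale [HS] obtained the complete expansion for finite type domains in $\mathbb C^2$. They describe the higher-dimensional problem as wide open.
- For powers of semipositive line bundles, complete expansions are due to Marinescu and Savale [MS] on Riemann surfaces. Chiang [Ch] obtained them in any dimension for quasihomogeneous models that are sums of one-variable polynomials and a plurisubharmonic mixed part.

### 1.2. New results

Let $\|\cdot\|_s$ denote Sobolev norms. Our only global hypothesis is the following.

> **(G)** For every $s$ there are $s'$ and $C$ such that $\|f-Bf\|_s\le C\|\bar\partial f\|_{s'}$ for all $f\in C^\infty(\overline M)$.

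It holds on every pseudoconvex domain of finite D'Angelo type [Ca, KN, ÇS]. It also holds on smooth bounded domains in Euclidean $\mathbb C^n$ with a defining function that is plurisubharmonic on the boundary, such as convex domains [BS].

Under (G), $BR$ preserves the dense subspace $A^\infty(M)$, where it is symmetric and bounded below (§2). We let $T_R$ be its Friedrichs extension, extended by $0$ on $A^2(M)^\perp$. Theorem 1 holds for every self-adjoint extension, so it covers the operator of [HM].

Let $X_f$ be the open set of points near which $X$ is pseudoconvex and of finite type, and put $M^*=M\cup X_f$. A point $p\in X_f$ is *h-extendible* if the entries of its Catlin multitype $(1,m_1,\dots,m_{n-1})$ coincide with its D'Angelo $q$-types. Examples are strictly pseudoconvex points, all points of $X_f$ when $n=2$, and finite type points that are convex, decoupled or of Levi corank one.

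For such $p$, choose a positive integer $m$ with all $m/m_j$ integral, and put
$$
\delta_tz=(t^{m/m_1}z_1,\dots,t^{m/m_{n-1}}z_{n-1},t^mz_n),\qquad Q=2+\sum_j\frac2{m_j}.
$$
By [Yu, DH] (see also [BSY]), there are holomorphic coordinates $z=(z',z_n)$ centred at $p$ with the following properties. We write $x=\operatorname{Re}z_n$.

- Locally $M=\{\operatorname{Im}z_n>h(z',x)\}$, and $t^{-m}h\circ\delta_t$ tends to a weighted homogeneous polynomial $P(z')$ as $t\to0$.
- The model $\Omega=\{\operatorname{Im}z_n>P(z')\}$ is pseudoconvex and of finite type.
- $P-P_1$ is plurisubharmonic for some continuous $P_1$ of the same homogeneity that is positive off $0$.

Write $dv=\mu\,dV$, with $dV$ Lebesgue measure, and put $a=(\mathcal Tx)(p)>0$. Flatten the boundary by
$$
\Xi(z',x,y)=\big(z',\,x+i(y+h(z',x))\big),\qquad (z',x,y)\in\mathbb H:=\mathbb C^{n-1}\times\mathbb R\times[0,\infty).
$$
The dilations act on $\mathbb H$ through $z_n=x+iy$. Let $\mathcal B_t$ be the reproducing kernel of the entire functions in $L^2(\mathbb C^{n-1},e^{-2tP}dV)$. Kernels on $M$ are taken with respect to $dv$, and $O(k^{-\infty})$ is meant locally uniformly with all derivatives.

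**Theorem 1.** *Assume* (G).

*(a) The kernel of $\chi_k(T_R)$ is smooth on $M^*\times M^*$. It is $O(k^{-\infty})$ outside $\{(p,p):p\in X_f\}$.*

*(b) Let $p\in X_f$. Near $(p,p)$, the kernel is determined modulo $O(k^{-\infty})$ by the germs of $M$, $dv$ and $R$ at $p$.*

*(c) Formula* (1.1) *holds near every strictly pseudoconvex point.*

*(d) Let $p$ be h-extendible. There are $F_j\in C^\infty(\mathbb H\times\mathbb H)$ such that, for every $J$,*
$$
k^{-Q}\chi_k(T_R)\big(\Xi\delta_{k^{-1/m}}\xi,\ \Xi\delta_{k^{-1/m}}\xi'\big)=\sum_{j<J}k^{-j/m}F_j(\xi,\xi')+O(k^{-J/m})\tag{1.2}
$$
*in every $C^N$ norm on compact subsets of $\mathbb H\times\mathbb H$. Let $z=(z',x+i(y+P(z')))$ correspond to $\xi$, and let $w$ correspond to $\xi'$ in the same way. Then*
$$
F_0(\xi,\xi')=\frac1{\pi\mu(0)}\int_0^\infty\chi(at)\,e^{it(z_n-\bar w_n)}\,\mathcal B_t(z',w')\,t\,dt.\tag{1.3}
$$
*In particular $\chi_k(T_R)(p,p)\sim\sum_jc_jk^{Q-j/m}$, where*
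$$
c_0=\frac{\mathcal B_1(0,0)}{\pi\mu(0)}\int_0^\infty\chi(at)\,t^{Q-1}dt,\qquad \mathcal B_1(0,0)>0.
$$

Thus there is a complete expansion at *every* boundary point of a pseudoconvex finite type domain in a complex surface, and of a convex finite type domain in $\mathbb C^n$. The method also extends the expansion of [HS] to h-extendible points in all dimensions.

**Theorem 2.** *Let $M$ satisfy* (G), *or let $M\subset\mathbb C^n$ be any bounded pseudoconvex domain that is smooth near $p$. Let $p$ be h-extendible, and let $z(s)$ be a smooth curve entering $M$ transversally at $z(0)=p$. Then, as $s\downarrow0$,*
$$
K(z(s),z(s))\sim\sum_{j\ge0}a_j\,s^{-Q+j/m}+\sum_{j\ge0}a'_j\,s^j\log s,\qquad a_0=\frac{\Gamma(Q)\,\mathcal B_1(0,0)}{\pi\mu(0)\,(2\operatorname{Im}\dot z_n(0))^Q}.
$$

Herbort's example [He] shows that an expansion of this form can fail at other finite type points.

**Theorem 3.** *If $M$ is pseudoconvex and satisfies* (G), *then $T_R$ has discrete spectrum $(\lambda_j)$ on $A^2(M)$, and*
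$$
\#\{j:\lambda_j\le k\}=\frac{k^n}{2n\pi^n}\int_X\frac{\det\mathcal L}{\alpha^n}\,dS+o(k^n).
$$

### 1.3. Method

We construct bounded domains $D_\epsilon$ that interpolate, near $p$, between $M$ and its model. Taylor expansion in $\epsilon$ gives expansions of the spectral kernel whose errors grow like uncontrolled powers of $k$. A locality theorem, uniform in $\epsilon$, lets us replace $k$ by an arbitrarily small power of $k$, which makes these losses harmless.

Several ingredients are adapted from earlier work. The small domains follow Bell [Be], the scaling follows [BSY], and the localization of $B$ follows Fefferman [Fe]. The Helffer–Sjöstrand formula is used for Toeplitz operators in [HHMS]. Taylor expansion of rescaled resolvents appears in [DLM].

Cutoff functions are real, and $\phi\prec\phi'$ means that $\phi'=1$ near $\operatorname{supp}\phi$. Throughout, $\theta\in C_c^\infty((0,\infty))$ is real and equals $1$ on $\operatorname{supp}\chi$.

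## 2. Toeplitz operators as boundary forms

Let $L=Y+c$, where $Y$ is a smooth $(1,0)$ vector field and $c$ is a smooth function on $\overline M$. For $u,v\in A^\infty(M)$ we have $(Yu)\bar v=Y(u\bar v)$. The divergence theorem gives
$$
(BLu,v)=\int_Xu\bar v\,\beta+\int_Mq\,u\bar v\,dv,
$$
where $\beta=(Y\rho)\,dS$ is the flux density of $Y$ and $q=c-\operatorname{div}Y$. So on $A^\infty(M)$ the operator $BL$ depends only on $(dv,\beta,q)$. We denote it by $T(\beta,q)$; its formal adjoint is $T(\bar\beta,\bar q)$. Every smooth pair $(\beta,q)$ occurs, with $Y$ a multiple of any given transversal $(1,0)$ field.

We call $(dv,\beta,q)$ *data* if $\beta>0$ and $q$ is real. Then $T(\beta,q)$ is symmetric and bounded below.

After modifying $\mathcal T$ away from $X$, we have $R=-i\mathcal T-\frac i2\operatorname{div}\mathcal T+c_R$ with $c_R$ real. On holomorphic functions, $\mathcal T$ acts as $\mathcal T^{1,0}=\frac12(\mathcal T-i\mathbf J\mathcal T)$, where $\mathbf J$ is the complex structure. Hence $BR$ has the data
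$$
\beta=\tfrac12\alpha\,dS,\qquad q=\tfrac12\operatorname{div}(\mathbf J\mathcal T)+c_R .
$$
In the coordinates of §1.2, $\beta=b(z',x)\,dV(z')\,dx$ with $b(0)=a\mu(0)/2$.

We use the Helffer–Sjöstrand formula [DS, Ch. 8] in the form
$$
\chi_k(T)=-\frac k\pi\int_{\mathbb C}\bar\partial\tilde\chi(\zeta)\,(k\zeta-T)^{-1}\,dV(\zeta),\tag{2.1}
$$
where $\tilde\chi\in C_c^\infty(\mathbb C)$ extends $\chi$ and $\bar\partial\tilde\chi=O(|\operatorname{Im}\zeta|^\infty)$.

## 3. Caps and a uniform subelliptic estimate

Fix $p\in X_f$ and coordinates in which $M=\{\operatorname{Im}z_n>h\}$, with $h(0)=0$ and $dh(0)=0$. If $p$ is h-extendible, use the coordinates of §1.2 and put $h_\epsilon=\epsilon^{-m}h\circ\delta_\epsilon$, $h_0=P$. By Taylor's formula, this family is smooth in $\epsilon\in[0,1]$. If $p$ is not h-extendible, consider only $\epsilon=1$, with $h_1=h$ and $\delta_1=\mathrm{id}$.

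Put $y_\epsilon=\operatorname{Im}z_n-h_\epsilon$. Its level sets are translates of a pseudoconvex hypersurface. So on a fixed ball, for all $Z\in\mathbb C^n$,
$$
-\partial\bar\partial y_\epsilon(Z,\bar Z)\ge-C_0|Z|\,|\partial y_\epsilon(Z)|.
$$
Choose a smooth convex $\psi_0\geq 0$ that vanishes exactly on $(-\infty,1]$ and has $\psi_0(4)\ge3$. For small $r>0$ define the *caps*
$$
D_\epsilon=\{|z|<2r:\ d_\epsilon>0\},\qquad d_\epsilon=y_\epsilon-\psi,\qquad \psi(z)=r\,\psi_0(|z|^2/r^2).
$$
As $r\to0$, the functions $-r^{-1}d_\epsilon(rz)$ converge in $C^2(\{|z|\le2\})$, uniformly in $\epsilon$, to $-\operatorname{Im}z_n+\psi_0(|z|^2)$. This limit is convex, equals $-\frac12$ at $(0,i/2)$, and is at least $1$ on $|z|=2$. Thus for small fixed $r$, the $D_\epsilon$ form a smooth family of smooth domains, strictly star-shaped about $z^0=(0,ir/2)$.

If $Z$ is complex tangent to $\partial D_\epsilon$, then $|\partial y_\epsilon(Z)|=|\partial\psi(Z)|\le2\psi_0'|Z|$. Since $\psi_0\le3\psi_0'$ on $[0,4]$, for small $r$ we get
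$$
-\partial\bar\partial d_\epsilon(Z,\bar Z)\ge(r^{-1}-2C_0)\,\psi_0'\,|Z|^2\ge c\,\psi\,|Z|^2.\tag{3.1}
$$
So the caps are pseudoconvex. With $dS$ now the Euclidean surface measure, give them the data
$$
dv_\epsilon=(\mu\circ\delta_\epsilon)\,dV,\qquad \beta_\epsilon=(b\circ\delta_\epsilon)\,|\nabla y_\epsilon|^{-1}dS,\qquad q_\epsilon=\epsilon^m\,q\circ\delta_\epsilon ,
$$
and let $T_\epsilon=T(\beta_\epsilon,q_\epsilon)$. On $U=\{|z|<r\}$ we have $\beta_\epsilon=(b\circ\delta_\epsilon)\,dV(z')\,dx$. In particular, $D_1$ and its data agree on $U$ with $M$ and its data.

**Lemma 4.** *There are $\eta\in(0,\frac12)$ and $C$, independent of $\epsilon$, such that*
$$
\|u\|_\eta^2\le C\,\mathcal D(u),\qquad \mathcal D(u):=\|\bar\partial u\|^2+\|\bar\partial^*u\|^2,
$$
*for all smooth $(0,1)$-forms $u\in\operatorname{Dom}\bar\partial^*$ on $\overline D_\epsilon$.*

*Proof.* First use Lebesgue measure. Let $g\in C^2(\overline D_\epsilon)$ be plurisubharmonic with $|g|\le1$. The Morrey–Kohn–Hörmander inequalities [St2, Ch. 2] and (3.1) give
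$$
\|u\|^2+\sum_j\|\bar\partial u_j\|^2+\int_{D_\epsilon}\sum g_{j\bar l}\,u_j\bar u_l+\int_{\partial D_\epsilon}\psi|u|^2\le C\,\mathcal D(u).\tag{3.2}
$$

We use Catlin's theorem [Ca, Theorem 9.2]. It provides $\eta_0\in(0,1)$ and a fixed one-sided neighbourhood of a pseudoconvex finite type point with the following property. For every small $\sigma>0$, that neighbourhood carries a smooth plurisubharmonic function, bounded by $1$ in modulus, whose complex Hessian is at least $c\sigma^{-\eta_0}$ within distance $\sigma$ of the boundary. Denote these functions by $g^1_\sigma$ for $M$ and $g^0_\sigma$ for $\Omega$. We take $r$ small compared with the two neighbourhoods.

Put $\vartheta=\eta_0/(4m)$ and $e_n=(0,\dots,0,1)$. Choose $C_1$ with $|h_\epsilon-h_0|\le C_1\epsilon$. We distinguish two cases.

- If $\epsilon>\sigma^\vartheta$, take $g(z)=g^1_{2\sigma}(\delta_\epsilon z+i\sigma e_n)$. On $\{y_\epsilon<\sigma\}$ its Hessian is at least $c\,\epsilon^{2m}\sigma^{-\eta_0}\ge c\,\sigma^{-\eta_0/2}$.
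- If $\epsilon\le\sigma^\vartheta$, take $g(z)=g^0_{(2C_1+2)\sigma^\vartheta}\big(z+i(C_1+1)\sigma^\vartheta e_n\big)$. On $\{y_\epsilon<\sigma\}$ its Hessian is at least $c\,\sigma^{-\vartheta\eta_0}$.

When only $\epsilon=1$ is considered, the first choice suffices. By (3.2), there is $\eta_1>0$ with
$$
\int_{y_\epsilon<\sigma}|u|^2\le C\sigma^{\eta_1}\mathcal D(u).\tag{3.3}
$$

We pass from this to a Sobolev estimate in the manner of [St1]. Write $d=d_\epsilon$, which is comparable to the distance to $\partial D_\epsilon$. Any smooth function splits as $v=v_0+v_1$, with $v_0\in H^1_0$ and $v_1$ harmonic. The Dirichlet estimate, Hardy's inequality and the standard bounds for harmonic functions [JK] give
$$
\|v_0/d\|+\|v_0\|_1\le C\|\bar\partial v\|,\qquad \int_{d<\sigma}|v_1|^2\le C\sigma\int_{\partial D_\epsilon}|v|^2,\qquad \|v_1\|_\eta\le C\|d^{-\eta}v_1\|.
$$
Apply the first two bounds to $v=\psi u_j$. With (3.2) this gives $\int_{d<\sigma}\psi^2|u|^2\le C\sigma\mathcal D(u)$.

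Where $d<\sigma$, either $\psi\ge\sigma^{1/4}$ or $y_\epsilon<2\sigma^{1/4}$. Using (3.3),
$$
\int_{d<\sigma}|u|^2\le C(\sigma^{1/2}+\sigma^{\eta_1/4})\,\mathcal D(u).
$$
Dyadic summation gives $\|d^{-\eta}u\|^2\le C\mathcal D(u)$ for small $\eta$. The first and third bounds, applied to $v=u_j$, now prove the estimate.

Replacing $dV$ by $dv_\epsilon$ changes $\bar\partial^*$ by a uniformly bounded operator. The estimate $\|u\|^2\le C\mathcal D(u)$ persists, because it follows from Hörmander's $L^2$ solvability of $\bar\partial$, which is unaffected by passing to equivalent norms. So the lemma holds for $dv_\epsilon$ too. ∎

Let $\mathcal N$ be the $\bar\partial$-Neumann operator of a cap on $(0,1)$-forms, so that $1-B=\bar\partial^*\mathcal N\bar\partial$. The Kohn–Nirenberg theory [KN; Ko, §1] gives, for $s\ge0$,
$$
\|Bf\|_s\le C\|f\|_s,\qquad \|\mathcal Nf\|_s+\|\bar\partial^*\mathcal Nf\|_{s+\eta}\le C\|f\|_s.\tag{3.4}
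$$
It also gives $\|\phi Af\|_s\le C(\|\phi'f\|_s+\|f\|)$ for $A\in\{B,\mathcal N\}$ and $\phi\prec\phi'$. The constants depend only on those of Lemma 4 and on finitely many derivatives of the defining function, density and cutoffs. They are therefore uniform in $\epsilon$.

Kerzman's argument [Ke] then yields the following, again uniformly in $\epsilon$.

> **(P)** If $\phi,\phi'$ have disjoint supports, then $\phi B\phi'$, $\phi\mathcal N\phi'$ and $\phi\bar\partial^*\mathcal N\phi'$ have kernels in $C^\infty(\overline D_\epsilon\times\overline D_\epsilon)$.

Indeed, the first two operators and their adjoints map $L^2$ to every $H^s$. So all derivatives of their kernels in $z$ alone, or in $w$ alone, are square integrable. These control the mixed derivatives. The third case follows from the second by differentiation.

## 4. Toeplitz calculus on a cap

Let $D$ be a cap with any smooth data, and put $T=T(\beta,q)$. For the family of §3, all estimates in this section are uniform in $\epsilon$.

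Put $A^s=A^2(D)\cap H^s(D)$. For $f\in C^\infty(\overline D)$ put $T_fu=B(fu)$. By (3.4), the $A^s$ with $s\ge0$ form an interpolation scale in which $A^\infty$ is dense. Moreover
$$
(T_fT_g-T_{fg})u=-Bf\,\bar\partial^*\mathcal N(u\,\bar\partial g),\qquad\text{so}\qquad T_fT_g-T_{fg}:A^s\to A^{s+\eta}.\tag{4.1}
$$
Choose a constant $C$ with $\Lambda:=T+C\ge1$.

**Lemma 5.** *$T$ is self-adjoint on $A^1$ and has compact resolvent. For $s\ge0$, $\operatorname{Dom}\Lambda^s=A^s$ with equivalent norms. Put $|u|_s=\|\Lambda^su\|$. Then for every real $s$ and every cutoff $\phi$,*
$$
|T_\phi u|_s\le C|u|_s,\qquad |[T,T_\phi]u|_s\le C|u|_{s+1-\eta}.
$$

*Proof.* Let $E=\sum(z_j-z_j^0)\,\partial/\partial z_j$. On holomorphic functions, the inverse of $E+1$ sends $v$ to $u(z)=\int_0^1v(z^0+t(z-z^0))\,dt$. Hardy's inequality along rays and the Cauchy estimates give
$$
\|\partial^\gamma u\|\le C\|d\,\partial^\gamma v\|\le C\|v\|_{|\gamma|-1}\qquad(|\gamma|\ge1).
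$$
So $E+1:A^{j+1}\to A^j$ is an isomorphism for each integer $j\ge0$.

By star-shapedness, the flux of $E$ has positive real part. By §2, $T=T_fE+T_g$ for some $f,g$ with $\operatorname{Re}f>0$ on $\overline D$. The operator $T_f$ is invertible on $A^0$ by the Lax–Milgram lemma. Since $T_{1/f}T_f-1$ gains $\eta$ derivatives by (4.1), $T_f$ is invertible on every $A^s$.

Hence $\Lambda:A^{j+1}\to A^j$ is an isomorphism plus a compact operator. It is injective, and therefore bijective. Uniform bounds for its inverse follow by induction from
$$
\|u\|\le\|\Lambda u\|,\qquad \|u\|_{j+1}\le C(\|\Lambda u\|_j+\|u\|_j).
$$
Together with interpolation, this proves the first two assertions.

Say that an operator $A$ has *order* $l$ if $|Au|_s\le C_s|u|_{s+l}$ for all real $s$. By duality and interpolation, it suffices to check this for $A$ and its formal adjoint for large $s$. So every $T_f$ has order $0$, every $T(\beta',q')$ (including $E$) has order $1$, and the operators (4.1) have order $-\eta$.

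Modulo operators of order $1-\eta$, we therefore have $T_\phi T=T_{\phi f}E=T(\phi\beta,0)$. The last operator is symmetric. Taking adjoints shows that $[T,T_\phi]$ has order $1-\eta$. ∎

For $l\geq0$ put $\|f\|_{-l}=\sup\{|(f,g)|:g\in C^\infty(\overline D),\ \|g\|_l\le1\}$. For holomorphic $f$ this is equivalent to $|f|_{-l}$. We use two terms for a family of functions $f\in C^\infty(\overline D)$.

- It is *tempered* if it is bounded in some $\|\cdot\|_{-l}$.
- It is *regular on* an open set $V\subset\mathbb C^n$ if $\phi f$ is bounded in $C^\infty(\overline D)$ for each $\phi\in C_c^\infty(V)$.

By (3.4) and (P), multiplication by smooth functions and the projection $B$ preserve the class of tempered families regular on $V$.

The operator $L=Y+c$ preserves this class too, when applied to holomorphic families. To see this, add to $Y$ a $(0,1)$ field that makes it tangent to $\partial D$. This does not change $Lv$, and integration by parts gives
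$$
\|Lv\|_{-l-1}\le C\|v\|_{-l}.\tag{4.2}
$$
Hence $T=BL$ also preserves the class.

Put $\nu=(1+|\zeta|)/|\operatorname{Im}\zeta|$. By the spectral theorem, $|(\zeta-T)^{-1}v|_s\le C\nu\,|v|_{s-1}$.

**Lemma 6.** *Let $v$ range over a tempered family in $A^\infty$ that is regular on $V$. Let $\phi\in C_c^\infty(V)$. Then for every $s$,*
$$
\|\phi(\zeta-T)^{-1}v\|_s\le C\nu^C,\qquad \|\phi\,\chi_k(T)v\|_s=O(k^{-\infty}).
$$

*Proof.* Suppose $|v|_{-l}\le C$ and put $u=(\zeta-T)^{-1}v$. Then $|u|_{-l}\le C\nu$.

Let $\phi\prec\phi'\in C_c^\infty(V)$. The family $(1-\phi')u/|u|_{-l}$ is tempered and vanishes near $\operatorname{supp}\phi$. So every norm of $[T,T_\phi]T_{1-\phi'}u$ and of $\phi T_{1-\phi'}u$ is $O(|u|_{-l})$.

From $(\zeta-T)T_\phi u=T_\phi v-[T,T_\phi]u$ and Lemma 5 we obtain
$$
|T_\phi u|_s\le C\nu\big(|T_\phi v|_{s-1}+|T_{\phi'}u|_{s-\eta}+|u|_{-l}\big).
$$
Iterate this along a finite chain of cutoffs until the index falls below $-l$. The result is $|T_\phi u|_s\le C\nu^C$ for all $\phi\in C_c^\infty(V)$ and all $s$. Since $\phi u=\phi T_{\phi'}u+\phi T_{1-\phi'}u$, the first estimate follows.

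By (2.1), $\|\phi\chi_k(T)v\|_s\le Ck$. With $\chi^{[j]}(t)=t^{-j}\chi(t)$ we have
$$
\chi_k(T)v=k^{-j}\chi^{[j]}_k(T)\,T^jv.\tag{4.3}
$$
The family $T^jv$ satisfies the same hypotheses as $v$. So the bound improves to $O(k^{1-j})$ for every $j$. ∎

## 5. Locality

**Proposition 7.** *Let $M$ satisfy* (G) *and let $D$ be a cap. Suppose both carry data, and that the domains and data agree on an open coordinate set $U$. Let $T_M$ be any self-adjoint extension of the Toeplitz operator on $A^\infty(M)$. Then*
$$
\chi_k(T_M)(z,w)-\chi_k(T_D)(z,w)=O(k^{-\infty})\quad\text{on }(U\cap\overline D)^2 .
$$
*The estimate is uniform in families for which the constants in* (G) *and the bounds on the domains and data are uniform.*

*Proof.* Let $\Sigma\subset U$ be compact. Choose $\phi_0\prec\phi\prec\tau\in C_c^\infty(U)$ with $\phi_0=1$ near $\Sigma$. For functions $f$ on $D$ put $If=B_M(\tau f)$. Call a family on $D$ *admissible* if it is tempered and regular off $\Sigma$. Write $\equiv$ for equality modulo families bounded in $C^\infty(\overline M)$.

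*Step 1: the projections.* For $g\in A^2(M)$,
$$
\big(\tau(1-B_D)\phi f,\ g\big)_M=(f,Sg)_D,\qquad Sg:=\phi\,\bar\partial^*\mathcal N(g\,\bar\partial\tau).
$$
By (P), $S$ has a smooth kernel, and the last identity says
$$
I(1-B_D)\phi f=B_MS^*f.\tag{5.1}
$$
If $f$ is admissible, then $S^*f$ and $(1-\phi)f$ are bounded in $C^\infty$. Hence $If\equiv IB_Df$.

*Step 2: the operators.* By §2 and a partition of unity, we can write $T_M=B_ML$ and $T_D=B_DL$ with operators $L$ that coincide near $\operatorname{supp}\tau$. Let $v$ be admissible and holomorphic. By (G), $Iv\equiv\tau v$. Therefore
$$
T_MIv\equiv B_ML(\tau v)\equiv ILv\equiv IB_DLv=IT_Dv .
$$
The errors involve only $v\,d\tau$, $(1-\phi)Lv$ and $S^*Lv$. So $\mathcal E=T_MI-IT_D$ satisfies, for all $s,l$ and some $s'$,
$$
\|\mathcal Ev\|_s\le C\big(\|(1-\phi_0)v\|_{s'}+\|v\|_{-l}\big),\qquad v\in A^\infty(D).\tag{5.2}
$$

*Step 3: the functional calculus.* We have
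$$
(\zeta-T_M)^{-1}Iv-I(\zeta-T_D)^{-1}v=(\zeta-T_M)^{-1}\mathcal E(\zeta-T_D)^{-1}v .
$$
For admissible holomorphic $v$, Lemma 6 and (5.2) bound the $L^2$ norm of the right side by $C\nu^C$. By (2.1),
$$
\|\chi_k(T_M)Iv-I\chi_k(T_D)v\|\le Ck .
$$
Step 2 also gives $T_M^jIv\equiv IT_D^jv$. So (4.3) improves the last bound to $O(k^{-\infty})$. By (G) and Lemma 6, $(I-\tau)\chi_k(T_D)v=O(k^{-\infty})$. Thus
$$
\|\chi_k(T_M)Iv-\tau\chi_k(T_D)v\|=O(k^{-\infty}).\tag{5.3}
$$
We also note that, by (4.3),
$$
\|\chi_k(T_M)u\|=O(k^{-\infty})\quad\text{for $u$ in a bounded subset of }A^\infty(M).\tag{5.4}
$$

*Step 4: the kernels.* Let $w\in D$ range over a compact subset of the interior of $\Sigma$. Let $\varrho_w\ge0$ be a radial bump function of integral one, centred at $w$ and supported in $D\cap\Sigma$. For a multi-index $\gamma$, put $f_w=\mu^{-1}(-\partial_{\bar z})^\gamma\varrho_w$.

This family is admissible, since $|(g,f_w)|\le\sup|\partial^\gamma g|$. On either domain, $Bf_w=K_{w,\gamma}:=\partial_{\bar w}^\gamma K(\cdot,w)$. Step 1 gives $K^M_{w,\gamma}\equiv IK^D_{w,\gamma}$. By (5.3) and (5.4),
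$$
\big\|\chi_k(T_M)K^M_{w,\gamma}-\tau\chi_k(T_D)K^D_{w,\gamma}\big\|=O(k^{-\infty}).\tag{5.5}
$$
By temperedness, $\|\chi_k(T_D)K^D_{w,\gamma}\|\le Ck^C$. By Lemma 6, $(1-\tau^2)\chi_k(T_D)K^D_{w,\gamma}=O(k^{-\infty})$. The proposition now follows from the identity
$$
\partial_z^{\gamma'}\partial_{\bar w}^\gamma\,\chi_k(T)(z,w)=\big(\chi_k(T)K_{w,\gamma},\ \theta_k(T)K_{z,\gamma'}\big),\tag{5.6}
$$
which holds on both domains. ∎

**Proof of Theorem 1(a)–(c).** Near each $p\in X_f$ we compare $M$ with the cap $D_1$.

(a) By (5.5), the norm of $\chi_k(T_R)K_{w,\gamma}$ is polynomially bounded in $k$ for $w$ near $p$. By (5.4), it is $O(k^{-\infty})$ for $w$ in a compact subset of $M$. So (5.6) gives smoothness on $M^*\times M^*$, and rapid decay when either variable is interior. For distinct $p,p'\in X_f$, use (5.5) and (5.6) with cutoffs $\tau,\tau'$ of disjoint supports.

(b) Two domains with the same germs at $p$ can be compared with the same cap.

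(c) If $p$ is strictly pseudoconvex and $r$ is small, then $D_1$ is strictly pseudoconvex by (3.1). Patch $\mathcal T$ near $p$ with $-\mathbf J\nabla d_1$ elsewhere. This gives an operator on $D_1$ to which [HM, Theorem 1.1] applies, and whose data agree with those of $T_R$ near $p$. Proposition 7 transfers (1.1) to $M$. ∎

## 6. Dependence on $\epsilon$

In §§6–8, $p$ is h-extendible. Put $\Xi_\epsilon(z',x,y)=(z',x+i(y+h_\epsilon))$. Then
$$
\delta_t\circ\Xi_{t\epsilon}=\Xi_\epsilon\circ\delta_t .\tag{6.1}
$$
Fix $W=\{|z'|,|x|,y\le r_0\}\subset\mathbb H$, so small that $\Xi_\epsilon W\subset\{|z|<r/4\}$ for all $\epsilon$. Put
$$
\mathcal K_{\epsilon,k}(\xi,\xi')=\chi_k(T_\epsilon)(\Xi_\epsilon\xi,\Xi_\epsilon\xi').
$$

**Lemma 8.** *There are $\mathcal K^{(j)}_k\in C^\infty(W^2)$ such that, for all $J,N$ and some $C=C(J,N)$,*
$$
\Big\|\mathcal K_{\epsilon,k}-\sum_{j<J}\epsilon^j\mathcal K_k^{(j)}\Big\|_{C^N(W^2)}\le Ck^C\epsilon^J\qquad(0\le\epsilon\le1,\ k\ge1).
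$$

*Proof.* Choose vector fields $V_\epsilon$, smooth in $\epsilon$, with $V_\epsilon d_\epsilon=-\partial_\epsilon d_\epsilon$ on $\partial D_\epsilon$ and $V_\epsilon=(\partial_\epsilon h_\epsilon)\,\partial/\partial\operatorname{Im}z_n$ on $\{|z|<r/2\}$. Their flow gives diffeomorphisms $\Phi_\epsilon:\overline D_0\to\overline D_\epsilon$ with $\Phi_\epsilon\Xi_0=\Xi_\epsilon$ on $W$.

Transport all operators to $D_0$ by $\Phi_\epsilon$, treating forms componentwise. Include the smooth positive factor that makes the transport unitary. Removing this factor at the end does not affect the assertion.

Consider operators $A_\epsilon$ between spaces of smooth sections. They may depend on a further parameter, whose size is measured by a number $\Theta\ge1$. Call the family *expandable* if there are operators $A^{(j)}$ such that, for all $J\ge0$ and $s$, and some $s'$ and $C$,
$$
\Big\|\Big(A_\epsilon-\sum_{j<J}\epsilon^jA^{(j)}\Big)f\Big\|_s\le C\,\Theta^C\epsilon^J\|f\|_{s'} .
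$$
Smooth families of differential operators and of boundary differential operators are expandable. So are products of expandable families.

Suppose $A_\epsilon$ is expandable and invertible, and $A_\epsilon^{-1}$ satisfies the bound with $J=0$. Then $A_\epsilon^{-1}$ is expandable, because
$$
A_\epsilon^{-1}=\sum_{j<J}Z_\epsilon^jA_0^{-1}+Z_\epsilon^JA_\epsilon^{-1},\qquad Z_\epsilon=A_0^{-1}(A_0-A_\epsilon).\tag{6.2}
$$

*The Bergman projection.* Let $\omega$ be a smooth extension of $\bar\partial d_\epsilon/|\bar\partial d_\epsilon|$ from the boundary, and let $\iota$ be the adjoint of $\omega\wedge$. For smooth $(0,1)$-forms $u$ put
$$
A_\epsilon u=\Big(\Box_\epsilon u,\ \big((\iota u)\,\omega+\iota\bar\partial u\big)\big|_{\partial D_\epsilon}\Big)\in C^\infty(\overline D_\epsilon)^n\times C^\infty(\partial D_\epsilon)^n,
$$
where $\Box_\epsilon$ is the complex Laplacian. Since $\iota^2=0$, the second component vanishes exactly when both $\bar\partial$-Neumann boundary conditions hold. So $A_\epsilon$ is injective.

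Any boundary datum $g$, smoothly extended, is attained by $u_1=(\iota g)\omega+d_\epsilon g'$. Indeed, the first term leaves an error annihilated by $\iota$, and we take $g'$ to extend that error divided by $|\bar\partial d_\epsilon|$. Then
$$
A_\epsilon^{-1}(f,g)=u_1+\mathcal N_\epsilon(f-\Box_\epsilon u_1),
$$
which satisfies uniform bounds by (3.4). By (6.2), $\mathcal N_\epsilon$ is expandable. Hence so is $B_\epsilon=1-\bar\partial^*\mathcal N_\epsilon\bar\partial$.

*The functional calculus.* It follows that $\zeta-T_\epsilon B_\epsilon$ is expandable, with $\Theta=1+|\zeta|+|\operatorname{Im}\zeta|^{-1}$. Its inverse is $(\zeta-T_\epsilon)^{-1}B_\epsilon+\zeta^{-1}(1-B_\epsilon)$, which satisfies the bound with $J=0$ by Lemma 5. By (6.2) and (2.1), $\chi_k(T_\epsilon)B_\epsilon$ is expandable with $\Theta=k$.

*The kernels.* Put $H_0=\chi_k(T_\epsilon)B_\epsilon$ and $H_1=\dots=H_J=\theta_k(T_\epsilon)B_\epsilon$. These operators are self-adjoint and expandable. By (5.6) and the temperedness of the $K_{w,\gamma}$, every $C^N(\overline D_0\times\overline D_0)$ norm of their kernels is at most $Ck^C$.

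Substitute $H_i=H_i|_{\epsilon=0}+\Delta_i$ in the identity $H_0=H_0H_1\cdots H_J$ and multiply out. The term $\Delta_0\cdots\Delta_J$ has kernel $O(k^C\epsilon^J)$: apply the first $J$ factors to the kernel of the last.

Every other term has the form $A\,(H_i|_{\epsilon=0})\,A'^*$ with $A,A'$ expandable. Its kernel is obtained from the kernel of $H_i|_{\epsilon=0}$ by applying $A$ in the first variable and $\overline{A'}$ in the second. It therefore has an expansion of the required form. By uniqueness of Taylor coefficients, the resulting $\mathcal K_k^{(j)}$ do not depend on $J$. ∎

## 7. Proof of Theorem 1(d)

### 7.1. Existence of the expansion

For $\lambda\ge1$ and $0\le e\le1/\lambda$, put $W_\lambda=\delta_\lambda W$ and
$$
G_\lambda(e)(\xi,\xi')=\lambda^{-mQ}\,\mathcal K_{e\lambda,\,\lambda^m}(\delta_{1/\lambda}\xi,\ \delta_{1/\lambda}\xi'),\qquad \xi,\xi'\in W_\lambda .
$$
Let $k=\lambda^m$. By Proposition 7, the left side of (1.2) equals $G_\lambda(1/\lambda)+O(\lambda^{-\infty})$.

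We first show that $G_\lambda(e)$ is almost independent of $\lambda$. Let $\frac12\le t\le1$. Give the domain $\delta_t^{-1}D_\epsilon$ the data
$$
t^{-mQ}\delta_t^*dv_\epsilon,\qquad t^{m-mQ}\delta_t^*\beta_\epsilon,\qquad t^m\,q_\epsilon\circ\delta_t .
$$
Its Toeplitz operator is unitarily equivalent to $t^mT_\epsilon$, and it satisfies (G) uniformly in $t$ and $\epsilon$. The real Jacobian of $\delta_t$ is $t^{mQ}$, so this domain and its data agree on $U$ with $D_{t\epsilon}$ and its data. Proposition 7 and (6.1) give
$$
\mathcal K_{t\epsilon,\,t^mk}(\xi,\xi')=t^{mQ}\,\mathcal K_{\epsilon,k}(\delta_t\xi,\delta_t\xi')+O(k^{-\infty})\quad\text{on }W^2,
$$
uniformly in $t$ and $\epsilon$.

Take $t=\kappa/\lambda$ and $\epsilon=e\lambda$. Composition with $\delta_{1/\kappa}$ does not increase $C^N$ norms for $\kappa\geq1$. So we obtain
$$
\|G_\lambda(e)-G_\kappa(e)\|_{C^N(W_\kappa^2)}=O(\kappa^{-\infty})\tag{7.1}
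$$
for $\kappa\le\lambda\le2\kappa$. Summing over dyadic steps shows that (7.1) holds **uniformly for all** $1\le\kappa\le\lambda$ and $0\le e\le1/\lambda$.

On the other hand, Lemma 8 provides functions $G_{\kappa,j}$ with
$$
\Big\|G_\kappa(e)-\sum_{j<J}e^jG_{\kappa,j}\Big\|_{C^N(W_\kappa^2)}\le C\kappa^Ce^J,\qquad C=C(J,N)\ge1.\tag{7.2}
$$

We need an elementary observation.

> $(*)$ If $\sum_{j<J}e^jc_j(\kappa)=O(\kappa^{-\infty})+O(\kappa^Ce^J)$ uniformly for $0\le e\le1/(2\kappa)$, then each $c_j(\kappa)=O(\kappa^{-\infty})$.

To prove it, restrict to $e\le e_1=\kappa^{-A}/2$, with $A\ge1$. All norms on polynomials of degree less than $J$ are equivalent, so $e_1^j|c_j|\le O(\kappa^{-\infty})+O(\kappa^Ce_1^J)$. Hence $c_j=O(\kappa^{C-A})$, and $A$ is arbitrary.

By (7.1), (7.2) and $(*)$, we have $G_{\lambda,j}-G_{\kappa,j}=O(\kappa^{-\infty})$ in $C^N(W_\kappa^2)$ for $\kappa\le\lambda\le2\kappa$. Summing dyadically, $F_j=\lim_{\kappa\to\infty}G_{\kappa,j}$ exists in $C^\infty(\mathbb H^2)$, and
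$$
\|F_j-G_{\kappa,j}\|_{C^N(W_\kappa^2)}=O(\kappa^{-\infty}).\tag{7.3}
$$

Now take $e=1/\lambda$ and $\kappa=\lambda^{1/C}$, with $C$ as in (7.2). Combining (7.1)–(7.3) gives
$$
\Big\|G_\lambda(1/\lambda)-\sum_{j<J}\lambda^{-j}F_j\Big\|_{C^N(W_\kappa^2)}=O(\lambda^{1-J}).\tag{7.4}
$$
The sets $W_\kappa$ exhaust $\mathbb H$. So (7.4), applied with $J+1$ in place of $J$, proves (1.2).

### 7.2. The leading term

We have $F_0=\lim G_\lambda(0)$. The domains $\Omega_\lambda=\delta_\lambda D_0$ lie in $\Omega$ and eventually contain every compact subset of it. Give them, and $\Omega$, the measure $\mu(0)\,dV$. Let $T^\lambda$ be the unitary transport of $\lambda^{-m}T_0$ to $A^2(\Omega_\lambda)$. Then $G_\lambda(0)$ is the kernel of $\chi(T^\lambda)$ in the coordinates $\Xi_0$.

Let $D_n=-i\,\partial/\partial z_n$. Since $b(0)=a\mu(0)/2$, the operators $T_0$ and $aD_n$ have the same pair $(\beta,q)$ on $U$. So $T_0-aD_n=BL'$, where the coefficients of $L'$ vanish on $\{|z|<r/2\}$. By (P) and (4.2), $|(T_0-aD_n)u|\le C\|u\|$ on $D_0\cap\{|z|<r/4\}$. After rescaling,
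$$
|(T^\lambda-aD_n)u|\le C\lambda^{-m-mQ/2}\|u\|\tag{7.5}
$$
on each compact subset of $\Omega$, for large $\lambda$.

Fix $w\in\Omega$. The functions $K^{\Omega_\lambda}(\cdot,w)$, extended by zero, are bounded in $L^2(\Omega)$ by the mean value inequality. Each weak limit point is holomorphic and reproduces $A^2(\Omega)$ at $w$. So they converge locally uniformly to $K^\Omega(\cdot,w)$.

For $\zeta\notin\mathbb R$, the functions $u_\lambda=(\zeta-T^\lambda)^{-1}K^{\Omega_\lambda}(\cdot,w)$ have norm at most $C/|\operatorname{Im}\zeta|$. By (7.5), every locally uniform limit point $u\in A^2(\Omega)$ solves $(\zeta-aD_n)u=K^\Omega(\cdot,w)$.

On its maximal domain, $D_n$ is the self-adjoint generator of translations in $x$. Hence $u=(\zeta-aD_n)^{-1}K^\Omega(\cdot,w)$. Dominated convergence in (2.1) shows that $F_0$ is the kernel of $\chi(aD_n)$.

By Fourier transformation in $x$ (see [Ha]), $A^2(\Omega)$ consists of the functions $u=\int_0^\infty e^{itz_n}\hat u(z',t)\,dt$, with $\hat u(\cdot,t)$ entire and
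$$
\|u\|^2=\pi\mu(0)\int_0^\infty\!\!\int|\hat u|^2e^{-2tP}\,dV(z')\,\frac{dt}t<\infty .
$$
In this representation $D_n$ is multiplication by $t$. This gives (1.3) in the interior, and by continuity on all of $\mathbb H^2$. Scaling gives $\mathcal B_t(0,0)=t^{Q-2}\mathcal B_1(0,0)$, and hence the formula for $c_0$.

Finally, the Hörmander–Bombieri theorem [Hö, Theorem 4.4.4] gives an entire $f$ with $f(0)=1$ and
$$
\int|f|^2e^{-2(P-P_1)}(1+|z'|^2)^{-3n}\,dV<\infty .
$$
Since $P_1$ grows at least like a positive power of $|z'|$, we have $f\in L^2(e^{-2P}dV)$. So $\mathcal B_1(0,0)>0$. ∎

## 8. Proof of Theorem 2

*Reduction to the cap.* Let $D=D_1$, with any data having the given volume form. Identity (5.1) does not use (G), nor smoothness of $M$ outside $U$. It gives
$$
K^M_{w,\gamma}=B_M(\tau K^D_{w,\gamma})+B_MS^*f_w .
$$
By (G), or by Hörmander's $L^2$ estimate in the second case, $K^M_{w,\gamma}-\tau K^D_{w,\gamma}$ is bounded in $L^2(M)$ for $w$ near $p$. By Hermitian symmetry and the argument for (P), $K^M-K^D$ is smooth up to the boundary near $(p,p)$.

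Choose $\chi$ with $\int\chi(t)\,dt/t=1$. Then $\int_1^\infty\chi(t/k)\,dk/k=1$ for large $t$. By Lemma 5,
$$
K^D=\int_1^\infty\chi_k(T_1)\,\frac{dk}k+(\text{a smooth kernel of finite rank}).\tag{8.1}
$$

*Decay in a cone.* Let $c(s)=\Xi^{-1}z(s)$. For suitable $A$ and small $s$, this curve lies in the dilation-invariant set
$$
\mathcal C=\{|z_j|\le Ay^{1/m_j},\ |x|\le Ay\}.
$$
Choose $y_0>0$ with $\mathcal C\cap\{y\le y_0\}\subset W$. For $\xi\in\mathcal C$ with $y\ge y_0$, put $\kappa=(y/y_0)^{1/m}$.

The points $\Xi_\epsilon\delta_{1/\kappa}\xi$ stay at a fixed positive distance from $\partial D_\epsilon$. By (5.4) and (5.6), all derivatives of $G_\kappa(e)$ at $(\xi,\xi)$ are therefore $O(\kappa^{-\infty})$, uniformly in $e$. By (7.1), the same holds for $G_\lambda(1/\lambda)$ when $\lambda\ge\kappa$. By (7.2), $(*)$ and (7.3), it also holds for each $F_j$.

So these functions and their derivatives are $O(y^{-\infty})$ on the diagonal over $\mathcal C$. Consequently, the bound $O(\lambda^{1-J})$ of (7.4) holds at $(\xi,\xi)$ for all $\xi\in\mathcal C$ with $y\le y_0\lambda^m$. For $y\le y_0\lambda^{m/C}$ this is (7.4) itself. For larger $y$, every term is $O(\lambda^{-\infty})$.

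*Restriction to the curve.* With $\sigma=ks$ and $e=k^{-1/m}$, we have $\delta_\lambda c(s)=\delta_{1/e}\,c(e^m\sigma)$. For small $s_0$, this is a smooth function of $(\sigma,e)$ on $\{0\le e\le1,\ \sigma\geq0,\ e^m\sigma\le s_0\}$. It takes values in $\mathcal C$, its $y$-component is comparable to $\sigma$, and its derivatives grow at most polynomially in $\sigma$.

Compose the $F_j$ with this function and apply Taylor's formula in $e$. We obtain Schwartz functions $f_j$ on $[0,\infty)$ such that
$$
\chi_k(T_1)(z(s),z(s))=\sum_{j<J}k^{Q-j/m}f_j(ks)+O\big(k^{Q+N+(1-J)/m}\big)\quad\text{in }C^N([0,s_0]).
$$
For large $J$, the remainder contributes a $C^N$ function of $s$ to (8.1).

Put $\ell=Q-j/m$. The $j$-th term contributes $s^{-\ell}\int_s^\infty\sigma^{\ell-1}f_j(\sigma)\,d\sigma$. Expanding $f_j$ at $0$ shows that this is asymptotic to a multiple of $s^{-\ell}$ plus a power series in $s$. When $-\ell$ is a non-negative integer, there is also a multiple of $s^{-\ell}\log s$. Since $mQ$ is an integer, this proves the expansion.

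Finally, (1.3) gives
$$
f_0(\sigma)=\frac{\mathcal B_1(0,0)}{\pi\mu(0)}\int_0^\infty\chi(at)\,e^{-2t\sigma\operatorname{Im}\dot z_n(0)}\,t^{Q-1}dt .
$$
So $a_0=\int_0^\infty\sigma^{Q-1}f_0\,d\sigma$ has the stated value. ∎

## 9. Proof of Theorem 3

Let $d$ be the distance to $X$. Holomorphic functions solve the elliptic equation $\bar\partial^*\bar\partial u=0$. The standard $L^2$ bound for its Poisson operator on parallel hypersurfaces, together with §2, gives
$$
\int_{d<\sigma}|u|^2\le C\sigma\,\big\|(T_R+C)^{1/2}u\big\|^2 .
$$
This holds on $A^\infty(M)$, and hence on the form domain. With Montel's theorem, it shows that the spectrum is discrete.

Let $(u_j)$ be an orthonormal basis of eigenfunctions. Put $\Pi_k=\sum_{\lambda_j\le k}|u_j|^2$ and $N(k)=\int_M\Pi_k$. The last estimate gives
$$
(1-C\sigma)\,N(k)\le\int_{d>\sigma/k}\Pi_k\le N(k).\tag{9.1}
$$

Let $z$ lie on the inner normal at $p\in X$, at distance $d$. In suitable holomorphic coordinates, $M$ contains a polydisc about $z$ with $n-1$ radii $cd^{1/2}$ and one radius $cd$. Therefore $\Pi_k(z)\le K(z,z)\le Cd^{-n-1}$. We claim that for $d=s/k$, with $s>0$ fixed,
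$$
k^{-n-1}\Pi_k(z)\longrightarrow\pi^{-n}\det\mathcal L_p\int_0^{1/\alpha(p)}t^ne^{-2ts}\,dt .\tag{9.2}
$$

If $\det\mathcal L_p=0$, the radius in a Levi null direction can be increased to $cd^{1/3}$. So $K(z,z)=o(d^{-n-1})$, and (9.2) holds.

If $\det\mathcal L_p>0$, choose coordinates that are orthonormal at $p$ and in which $P=\frac12\sum\varkappa_j|z_j|^2$, where the $\varkappa_j$ are the Levi eigenvalues. Then $a=\alpha(p)$, $\mu(0)=1$ and $\mathcal B_t(0,0)=(t/\pi)^{n-1}\det\mathcal L_p$.

Consider the measures with mass $k^{-n-1}|u_j(z)|^2$ at $t=\lambda_j/(ak)$. By Theorem 1(d), they converge vaguely on $(0,\infty)$ to $\pi^{-n}\det\mathcal L_p\,t^ne^{-2ts}dt$. By Theorem 2, their total masses converge to the total mass of this limit. So they converge weakly, and (9.2) follows.

By dominated convergence,
$$
k^{-n}\int_{d>\sigma/k}\Pi_k\longrightarrow\pi^{-n}\int_X\det\mathcal L\int_\sigma^\infty\!\!\int_0^{1/\alpha}t^ne^{-2ts}\,dt\,ds\,dS .
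$$
Letting $\sigma\to0$ in (9.1) completes the proof. ∎
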